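\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand\malcev{\mathbin{\text{\textcircled{\scriptsize m}}}}
\newcommand\pv[1]{\ensuremath{\mathsf{#1}}}
\newcommand\Om[2]{\ensuremath{\overline\Omega_{#1}\pv{#2}}}
\newcommand\bd[1]{\ensuremath{\overline{\pv{#1}}}}
\newcommand\op{\lbrack\!\lbrack}
\newcommand\cl{\rbrack\!\rbrack}
\newcommand\J{\mathcal{J}}
\newcommand\R{\mathcal{R}}
\renewcommand\L{\mathcal{L}}
\newcommand\B{\mathcal{B}}
\newcommand\MR{\mathrm{MR}}

\begin{document}

\title[Bideterministic product and multiregular pseudowords]{Bideterministic product and limits of multiregular pseudowords}
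\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrary pseudovariety of semigroups is closed under bideterministic product exactly when it is defined by pseudoidentities between limits of finite products of regular pseudowords. Costa and Escada obtained such an equivalence, without limits, in the interval $[\pv{Sl},\pv{DS}]$. We show by an example that limits cannot be avoided in general. The proof of the equivalence also describes all pseudoidentities of the bideterministic closure of a pseudovariety. As an application, we show that this closure preserves the locality of monoidal pseudovarieties that contain $\pv{Sl}$ and omit the four-element semigroup $A_0$, but that it does not always preserve locality.
\end{abstract}

\maketitle

\section{Introduction}

Pin and Th\'erien~\cite{PT} characterized the pseudovarieties closed under bideterministic product as those closed under a certain expansion. The least such pseudovariety $\bd V$ containing a given pseudovariety $\pv V$ is then reached by iterating the expansion. It was computed for several classes of completely regular monoids by Pin and Th\'erien, Branco~\cite{Br94,Br07} and Jiang (see \cite[Examples~3.8 and~3.9]{CE}), and the operation was studied further in~\cite{Br97,Br06}.

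The equational approach is due to Costa and Escada~\cite{CE}. They call a finite product of regular pseudowords \emph{multiregular}, and a pseudovariety \emph{multiregularly based} if it is defined by pseudoidentities between multiregular pseudowords. They prove that a pseudovariety in the interval $[\pv{Sl},\pv{DS}]$ is closed under bideterministic product if and only if it is multiregularly based \cite[Theorem~7.4]{CE}. Their method needs every pseudoword to be equal, over the pseudovariety, to a finite product of letters and regular pseudowords, which is a strong restriction.

Our main result, Theorem~\ref{t:main}, holds for every pseudovariety $\pv V$. It says that the following conditions are equivalent: $\pv V$ is closed under bideterministic product; $\pv V$ is defined by pseudoidentities between \emph{limits} of multiregular pseudowords; $\pv V$ is closed under extensions that are injective on the subsemigroup generated by the regular elements. Moreover, a single such extension suffices to pass from $\pv V$ to $\bd V$.

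The statement one would most like to have is the theorem of Costa and Escada verbatim, for all pseudovarieties and with no limits. That statement is false. Theorem~\ref{t:counterexample} gives an aperiodic monoidal pseudovariety that is closed under bideterministic product and is not multiregularly based. On the positive side, Theorem~\ref{t:finite} adds two new ranges in which finite products do suffice.

The central tool of~\cite{CE} is a uniqueness theorem for factorizations into words and multiregular pseudowords \cite[Theorem~7.2]{CE}. Theorem~\ref{t:cuts} extends it to a criterion for an arbitrary pseudoidentity to hold in $\bd V$, expressed in terms of $\pv V$. Costa and Escada also proved that $\bd V$ is local when $\pv V$ is local, monoidal, and lies in $[\pv{Sl},\pv{DS}\cap\pv{RS}]$, where $\pv{RS}$ is the class of finite semigroups whose regular elements form a subsemigroup \cite[Theorem~9.4]{CE}. We remove $\pv{DS}$ from this hypothesis and show that the condition on regular elements cannot be removed as well.

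One direction of the main theorem is essentially known. The projection of the Pin--Th\'erien expansion is injective on products of regular elements \cite[Theorem~2.6]{PT}, and the equational consequence is drawn in \cite[Section~5]{CE}, where it is noted that the products need not be finite. We include a short direct proof. Our contribution is the converse. Its proof borrows from \cite[Section~6]{CE} the notion of a short break and the device of absorbing a letter into a neighbouring regular factor. We apply them in finite semigroups, where Ramsey's theorem supplies the factorizations.

Section~\ref{s:prelim} fixes the notation. Section~\ref{s:injective} contains the combinatorial arguments, from which the main theorem is deduced in Section~\ref{s:bases} and the results on factorizations in Section~\ref{s:cuts}. Sections~\ref{s:finite} and~\ref{s:counter} deal with the need for limits, and Section~\ref{s:local} with locality.

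\section{Preliminaries}\label{s:prelim}

Our general references are~\cite{Al,RS}. Results of~\cite{CE} are numbered as in the arXiv version.

\subsection{Pseudovarieties and pseudowords}

Alphabets are finite. We write $T^I$ for the semigroup $T$ with a new identity $1$ adjoined, and $\Om AV$ for the free pro-$\pv V$ semigroup on $A$. \emph{Pseudowords} are the elements of $\Om AS$, where $\pv S$ consists of all finite semigroups, and $[\pi]_{\pv V}$ is the image of $\pi$ in $(\Om AV)^I$. A homomorphism from $A^+$ to a finite semigroup $T$ and its continuous extension $(\Om AS)^I\to T^I$ are denoted by the same letter. If $L\subseteq A^*$ is regular, then its closure $\overline L$ in $(\Om AS)^I$ is clopen. On regular languages, taking closures commutes with Boolean operations and products.

The onto homomorphisms $\varphi\colon A^+\to M$ with $M\in\pv V$ form a directed family, one being \emph{finer} than another if the second factors through the first. If an equality, or a relation $\le_\R$ or $\le_\L$, fails in $(\Om AV)^I$, then it fails under every sufficiently fine~$\varphi$.

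As usual, $\pv{Sl}$ and $\pv N$ consist of the finite semilattices and the finite nilpotent semigroups. The members of $\pv K$ and of $\pv D$ are the finite semigroups whose idempotents are left zeros and right zeros, respectively, and
\[
\pv{DS}=\op((xy)^\omega(yx)^\omega(xy)^\omega)^\omega=(xy)^\omega\cl .
\]
A semigroup lies in the Mal'cev product $\pv W\malcev\pv V$ when it has a relational morphism to a member of $\pv V$ such that the inverse images of idempotents lie in $\pv W$. A pseudovariety of semigroups is \emph{monoidal} if it is generated by monoids, and \emph{locally finite} if all the semigroups $\Om AV$ are finite.

\subsection{Marked products}

A language is a \emph{prefix code} if none of its words is a proper prefix of another. \emph{Suffix codes} are defined dually.

\begin{Defi}
A pseudovariety $\pv V$ is \emph{closed under bideterministic product} if $LaK$ is $\pv V$-recognizable whenever $a$ is a letter, each of $L$ and $K$ is $\{1\}$ or a $\pv V$-recognizable subset of $A^+$, $La$ is a prefix code and $aK$ is a suffix code. The least pseudovariety with this property that contains $\pv V$ is denoted by $\bd V$.
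\end{Defi}

\begin{Remark}\label{r:codes}
Suppose that $L_{i-1}a_i$ is a prefix code and $a_iL_i$ is a suffix code for $1\le i\le n$, where $n\ge1$. A product of prefix codes is a prefix code. Hence each word of $L_0a_1L_1\cdots a_nL_n$ has only one factorization of this form. By induction on $n$, this product is $\bd V$-recognizable if each $L_i$ is $\{1\}$ or $\bd V$-recognizable.
\end{Remark}

\subsection{Products of regular elements}

For a profinite semigroup $T$, let $\MR(T)$ be the closed subsemigroup generated by its regular elements. The elements of $\MR(\Om AS)$ are the \emph{limit-multiregular} pseudowords. A pseudoidentity is \emph{multiregular}, or \emph{limit-multiregular}, if both its sides are.

Every element of the form $(xy)^\omega x$, with $x\in T$ and $y\in T^I$, is regular, and every regular element has this form. Thus an onto continuous homomorphism $T\to T'$ maps the regular elements of $T$ onto those of $T'$, and $\MR(T)$ onto $\MR(T')$. An arbitrary continuous homomorphism maps $\MR(T)$ into $\MR(T')$.

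\begin{Remark}\label{r:absorb}
Let $s\in T^I$ and $x\in T$ satisfy $sx\mathrel\R s$. Then $s\ne1$ and $s=s(xy)^\omega$ for some $y\in T^I$. Hence $sx=s\cdot(xy)^\omega x$ is the product of $s$ with a regular element. The dual statement holds for $\L$.
\end{Remark}

\begin{Defi}
An onto homomorphism $p\colon T\to M$ of finite semigroups is \emph{$\MR$-injective} if its restriction to $\MR(T)$ is injective.
\end{Defi}

\section{\texorpdfstring{$\MR$}{MR}-injective homomorphisms}\label{s:injective}

\subsection{Schemes and monomials}

Let $\varphi\colon A^+\to M$ be a homomorphism onto a finite semigroup.

\begin{Defi}
A \emph{$\varphi$-scheme} of \emph{length} $n\ge0$ is a tuple $(m_0,a_1,m_1,\dots,a_n,m_n)$, with $m_i\in M^I$ and $a_i\in A$, such that
\[
m_{i-1}\varphi(a_i)<_\R m_{i-1}\quad\text{and}\quad\varphi(a_i)m_i<_\L m_i\qquad(1\le i\le n).
\]
Its \emph{value} is $m_0\varphi(a_1)m_1\cdots\varphi(a_n)m_n$, and its \emph{monomial} is the language
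\[
\varphi^{-1}(m_0)\,a_1\,\varphi^{-1}(m_1)\cdots a_n\,\varphi^{-1}(m_n).
\]
The Boolean algebra of subsets of $A^*$ generated by these monomials is denoted by~$\B_\varphi$.
\end{Defi}

\begin{Lemma}\label{l:schemes}
Let $(m_0,a_1,\dots,a_n,m_n)$ be a $\varphi$-scheme.
\begin{enumerate}
\item Each $\varphi^{-1}(m_{i-1})a_i$ is a prefix code and each $a_i\varphi^{-1}(m_i)$ is a suffix code. Consequently, if $M\in\pv V$, then every member of $\B_\varphi$ contained in $A^+$ is $\bd V$-recognizable.
\item Replacing an entry $m_i$ by the entries of a $\varphi$-scheme with value $m_i$ yields a $\varphi$-scheme.
\item If $L_i\in\B_\varphi$ and $L_i\subseteq\varphi^{-1}(m_i)$ for all $i$, then $L_0a_1L_1\cdots a_nL_n\in\B_\varphi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $u,v\in\varphi^{-1}(m_{i-1})$ and $ua_i$ is a proper prefix of $va_i$, then $v\in ua_iA^*$. This gives $m_{i-1}\le_\R m_{i-1}\varphi(a_i)$, a contradiction. The dual argument and Remark~\ref{r:codes} complete the proof.

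(2) Let $m'$ be the last entry of the inserted scheme, so that $m_i\in M^Im'$. If $i<n$ and $m'\varphi(a_{i+1})\mathrel\R m'$, then $m_i\varphi(a_{i+1})\mathrel\R m_i$, because $\R$ is a left congruence. This is a contradiction. The first entry is treated dually.

(3) Each word in the monomial of the scheme has a unique factorization $w_0a_1w_1\cdots a_nw_n$ with $\varphi(w_j)=m_j$ for all $j$. For $X\subseteq A^*$, let $\Lambda_i(X)$ be the set of those words for which $w_i\in X$. The product in the statement is $\bigcap_i\Lambda_i(L_i)$. The map $\Lambda_i$ preserves unions, and it takes complements to complements relative to the monomial. So it suffices to show that $\Lambda_i(X)\in\B_\varphi$ when $X$ is the monomial of a scheme. If that scheme has value $m_i$, then $\Lambda_i(X)$ is a monomial by~(2). Otherwise it is empty.
\end{proof}

\subsection{The fibres of an extension}

In this subsection $\psi\colon A^+\to T$ is an onto homomorphism, $p\colon T\to M$ is $\MR$-injective, and $\varphi=p\circ\psi$.

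\begin{Lemma}\label{l:factor}
There is an integer $N$ such that every $w\in A^+$ has a factorization $w=w_0a_1w_1\cdots a_nw_n$, with $a_i\in A$, $w_i\in A^*$ and $n<N$, in which every $\psi(w_i)$ lies in $\MR(T)\cup\{1\}$ and $(\varphi(w_0),a_1,\dots,a_n,\varphi(w_n))$ is a $\varphi$-scheme.
\end{Lemma}

\begin{proof}
By Ramsey's theorem, there is $N$ such that every sequence of $N$ elements of $T$ has a nonempty block of consecutive terms with idempotent product.

Consider the factorizations $w=w_0a_1w_1\cdots a_nw_n$ in which every $t_i=\psi(w_i)$ lies in $\MR(T)\cup\{1\}$. There is at least one, with all the $w_i$ empty. Choose one with $n$ minimal. If $n\ge N$, then some factor $a_iw_i\cdots a_jw_j$ has idempotent image under $\psi$. Appending it to $w_{i-1}$ lowers $n$. Hence $n<N$.

Suppose that $p(t_{i-1})\varphi(a_i)\mathrel\R p(t_{i-1})$. By Remark~\ref{r:absorb}, we have $t_{i-1}\ne1$ and there is $y\in T^I$ such that $t_{i-1}$ and $t_{i-1}(\psi(a_i)y)^\omega$ have the same image under $p$. Both elements lie in $\MR(T)$, so they are equal. Therefore
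\[
\psi(w_{i-1}a_iw_i)=t_{i-1}\cdot(\psi(a_i)y)^\omega\psi(a_i)\cdot t_i\in\MR(T),
\]
which contradicts the minimality of $n$. The conditions on $\L$ follow dually.
\end{proof}

The next proposition is the key step of the paper.

\begin{Prop}\label{p:fibres}
For every $t\in T^I$, the language $\psi^{-1}(t)$ belongs to $\B_\varphi$. If $t\in T\setminus\MR(T)$, then it is contained in a finite union of monomials of $\varphi$-schemes of positive length.
\end{Prop}

\begin{proof}
The language $\psi^{-1}(1)=\varphi^{-1}(1)$ is a monomial. Let $m\in M$ and assume, by descending induction on the $\J$-order of $M^I$, that $\psi^{-1}(t')\in\B_\varphi$ whenever $p(t')>_\J m$.

Take $t\in p^{-1}(m)\setminus\MR(T)$. For a word of $\psi^{-1}(t)$, the factorization in Lemma~\ref{l:factor} has $n\ge1$. So $\psi^{-1}(t)$ is a finite union of products
\begin{equation}\label{eq:product}
\psi^{-1}(t_0)\,a_1\,\psi^{-1}(t_1)\cdots a_n\,\psi^{-1}(t_n),
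\end{equation}
where $(p(t_0),a_1,\dots,a_n,p(t_n))$ is a $\varphi$-scheme of positive length and of value $m$. This proves the second assertion. For $i<n$ we have
\[
m\le_\J p(t_i)\varphi(a_{i+1})<_\J p(t_i),
\]
since in a finite monoid $s<_\R s'$ implies $s<_\J s'$. Dually, $m<_\J p(t_n)$. By the induction hypothesis and Lemma~\ref{l:schemes}(3), the product~\eqref{eq:product} lies in $\B_\varphi$. Hence so does $\psi^{-1}(t)$.

At most one element of $p^{-1}(m)$ lies in $\MR(T)$. Its inverse image under $\psi$ is obtained by removing from the monomial $\varphi^{-1}(m)$ the languages just considered, so it also belongs to $\B_\varphi$.
\end{proof}

\subsection{Pumped words}

Let $\theta\colon A^+\to Q$ be a homomorphism onto a finite semigroup, and fix $k\geq 1$ such that all $k$th powers in $Q$ are idempotent. A word is \emph{$\theta$-pumped} if it is a nonempty product of words of the form $(uv)^{2k}u$ with $u,v\in A^+$. Every element of $\MR(Q)$ is the image of a $\theta$-pumped word, because $r=rsr$ implies $r=(rs)^{2k}r$. The following lemma is a form of the argument behind \cite[Theorem~2.6]{PT} and \cite[Corollary~5.2]{CE}.

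\begin{Lemma}\label{l:pumped}
Let each of $L$ and $K$ be $\{1\}$ or a language recognized by $\theta$, with $La$ a prefix code and $aK$ a suffix code. A $\theta$-pumped word has no factorization $w'aw''$ such that $xw'\in L$ and $w''y\in K$ for some $x,y\in A^*$.
\end{Lemma}

\begin{proof}
Suppose that there is such a factorization. The marked letter lies in one of the factors $(uv)^{2k}u=r'ar''$. One of $r'$ and $r''$ has length at least $k|uv|$. Suppose that $r'$ does; the other case is dual. By periodicity, $r'$ ends with $z^k$ for a word $z$ of length $|uv|$ that begins with $a$. Then $L\ne\{1\}$ and $\theta(xw'z^k)=\theta(xw')$, so $xw'z^k\in L$. But $xw'a$ is a proper prefix of $xw'z^ka$, a contradiction.
\end{proof}

\section{Bases for arbitrary pseudovarieties}\label{s:bases}

Let $\Sigma_{\pv V}$ be the set of limit-multiregular pseudoidentities that hold in $\pv V$.

\begin{Lemma}\label{l:compact}
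Let $\psi_0\colon A^+\to S$ be a homomorphism into a finite semigroup satisfying $\Sigma_{\pv V}$. Then $\psi_0$ factors through an onto homomorphism $\psi\colon A^+\to T$ such that $T$ has an $\MR$-injective homomorphism onto a member of $\pv V$.
\end{Lemma}

\begin{proof}
The pairs $(\pi,\rho)\in\MR(\Om AS)^2$ with $\psi_0(\pi)\ne\psi_0(\rho)$ form a compact set. Each of them is separated by a homomorphism onto a member of $\pv V$, and this is an open condition on the pair. So a single onto homomorphism $\varphi\colon A^+\to M\in\pv V$ separates them all. Let $\psi=(\psi_0,\varphi)$ and $T=\psi(A^+)$. Since $\MR(T)=\psi(\MR(\Om AS))$, the projection $T\to M$ is $\MR$-injective.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{t:main}
For every pseudovariety of semigroups $\pv V$, the following conditions are equivalent:
\begin{enumerate}
\item $\pv V$ is closed under bideterministic product;
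\item if $p\colon T\to M$ is $\MR$-injective and $M\in\pv V$, then $T\in\pv V$;
\item $\pv V$ has a basis of limit-multiregular pseudoidentities.
\end{enumerate}
Moreover, for every $\pv V$ one has $\bd V=\op\Sigma_{\pv V}\cl$. The members of $\bd V$ are the homomorphic images of the finite semigroups that have an $\MR$-injective homomorphism onto a member of $\pv V$.
\end{Thm}

\begin{proof}
(1)$\Rightarrow$(2): Choose an onto homomorphism $\psi\colon A^+\to T$. By Proposition~\ref{p:fibres} and Lemma~\ref{l:schemes}(1), the language $\psi^{-1}(t)$ is $\pv V$-recognizable for every $t\in T$. Thus $T\in\pv V$.

(2)$\Rightarrow$(1): Let $LaK$ be a product as in the definition of closure. Take an onto homomorphism $\varphi\colon A^+\to M\in\pv V$ recognizing those of $L$ and $K$ that differ from $\{1\}$. Let $\psi_0$ be the syntactic homomorphism of $LaK$, and put $\psi=(\psi_0,\varphi)$ and $T=\psi(A^+)$. It suffices to show that the projection $T\to M$ is $\MR$-injective.

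Let $w_1$ and $w_2$ be $\psi$-pumped words with $\varphi(w_1)=\varphi(w_2)$, and suppose that $xw_1y\in LaK$. By Lemma~\ref{l:pumped}, the marked letter lies in $x$ or in $y$. In the first case, $x=x'ax''$ with $x'\in L$ and $x''w_1y\in K$. Then $x''w_2y\in K$, so $xw_2y\in LaK$. The second case is dual. Exchanging $w_1$ and $w_2$, we conclude that $\psi_0(w_1)=\psi_0(w_2)$, as required.

(2)$\Rightarrow$(3): By Lemma~\ref{l:compact}, we have $\op\Sigma_{\pv V}\cl\subseteq\pv V$.

(3)$\Rightarrow$(2): Under any assignment in $T$, the two sides of a pseudoidentity of the basis take values in $\MR(T)$. These values have the same image in $M$, so they are equal.

Finally, let $\pv V$ be arbitrary and let $\mathcal C$ be the class of homomorphic images described in the statement. The implication (3)$\Rightarrow$(1) gives $\bd V\subseteq\op\Sigma_{\pv V}\cl$. Lemma~\ref{l:compact} gives $\op\Sigma_{\pv V}\cl\subseteq\mathcal C$. The implication (1)$\Rightarrow$(2), applied to $\bd V$, gives $\mathcal C\subseteq\bd V$.
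\end{proof}

\begin{Remark}
Theorem~\ref{t:main} also holds for pseudovarieties of monoids. The proof is the same, with $A^*$ in place of $A^+$ and with no identity adjoined.
\end{Remark}

\begin{Cor}
If $\pv V$ is generated by a finite semigroup, then membership in $\bd V$ is decidable.
\end{Cor}

\begin{proof}
Given a finite semigroup $S$, choose an onto homomorphism $A^+\to S$. The semigroup $\Om AV$ is finite and computable. Let $T$ be the image of $A^+$ in $S\times\Om AV$. If the projection $T\to\Om AV$ is $\MR$-injective, then $S\in\bd V$. If it is not, then $S$ fails a pseudoidentity of $\Sigma_{\pv V}$, so $S\notin\bd V$.
\end{proof}

\section{Cuts of pseudowords}\label{s:cuts}

Throughout this section $\pv V$ is an arbitrary pseudovariety, and $\varphi$ ranges over the homomorphisms from $A^+$ onto members of $\pv V$.

\begin{Defi}
A \emph{$\pv V$-cut} of $\pi\in\Om AS$, of \emph{length} $n\ge0$, is a factorization $\pi=\pi_0a_1\pi_1\cdots a_n\pi_n$, with $a_i\in A$ and $\pi_i\in(\Om AS)^I$, such that
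\[
[\pi_{i-1}a_i]_{\pv V}<_\R[\pi_{i-1}]_{\pv V}\quad\text{and}\quad[a_i\pi_i]_{\pv V}<_\L[\pi_i]_{\pv V}\qquad(1\le i\le n).
\]
Its \emph{type} is the tuple $([\pi_0]_{\pv V},a_1,\dots,a_n,[\pi_n]_{\pv V})$. The cut is \emph{complete} if each $\pi_i$ is either $1$ or equal over $\bd V$ to a limit-multiregular pseudoword.
\end{Defi}

Every sufficiently fine $\varphi$ maps the type of a given cut to a $\varphi$-scheme. Also, a pseudoword lies in the closure of the monomial of a $\varphi$-scheme exactly when it has a $\pv V$-cut whose type is mapped to that scheme.

\begin{Lemma}\label{l:marks}
Suppose that $\bd V\models\pi=\rho$. Let $\pi=\pi_0a_1\cdots a_n\pi_n$ be a $\pv V$-cut, and let $\rho=\rho_0b_1\cdots b_l\rho_l$ be a complete $\pv V$-cut. Then $n\le l$. If $n=l$, the two cuts have the same type.
\end{Lemma}

\begin{proof}
We may assume that each $\rho_j$ is $1$ or limit-multiregular. Let $\varphi$ be fine enough to map the type of the first cut to a scheme $(m_0,a_1,\dots,a_n,m_n)$, and let $L$ be its monomial. Since $L$ is $\bd V$-recognizable and $\pi\in\overline L$, we have $\rho\in\overline L$.

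For each $i$, split the monomial at $a_i$ as $L=L_i'a_iL_i''$. Then $L_i'a_i$ is a prefix code and $a_iL_i''$ is a suffix code. Take a homomorphism $\theta$ onto a finite semigroup such that $\varphi$ factors through $\theta$, and such that $\theta$ recognizes $L$ and all the $L_i'$ and $L_i''$ other than $\{1\}$. Put $w_j=1$ if $\rho_j=1$. Otherwise, let $w_j$ be a $\theta$-pumped word with $\theta(w_j)=\theta(\rho_j)$. Then $w_0b_1w_1\cdots b_lw_l\in L$.

By Lemma~\ref{l:pumped}, none of the $n$ marked letters of this word of $L$ lies inside a factor $w_j$. Hence $n\le l$. If $n=l$, then $a_i=b_i$ and $\varphi(\pi_i)=\varphi(w_i)=\varphi(\rho_i)$ for all $i$. As this holds for every sufficiently fine $\varphi$, the types coincide.
\end{proof}

\begin{Thm}\label{t:cuts}
Let $\pv V$ be a pseudovariety of semigroups and let $\pi,\rho\in\Om AS$.
\begin{enumerate}
\item We have $\bd V\models\pi=\rho$ if and only if the $\pv V$-cuts of $\pi$ and of $\rho$ have the same set of types.
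\item A $\pv V$-cut of $\pi$ is complete if and only if it has maximum length. In particular, $\pi$ has a complete $\pv V$-cut exactly when the lengths of its $\pv V$-cuts are bounded.
\item Given complete $\pv V$-cuts of $\pi$ and $\rho$, we have $\bd V\models\pi=\rho$ if and only if these two cuts have the same type.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Suppose that $\bd V\models\pi=\rho$, and let $\pi_0a_1\cdots a_n\pi_n$ be a cut of $\pi$. For sufficiently fine $\varphi$, the pseudoword $\rho$ lies in the closure of the corresponding monomial. So the set of tuples $(\rho_0,\dots,\rho_n)$ with $\rho=\rho_0a_1\cdots a_n\rho_n$ and $\varphi(\rho_i)=\varphi(\pi_i)$ for all $i$ is nonempty. These sets are closed and form a directed family. By compactness they have a common element, which is a cut of $\rho$ of the given type.

Conversely, if the sets of types agree, then for every $\varphi$ the pseudowords $\pi$ and $\rho$ lie in the closures of the same members of $\B_\varphi$. By Lemma~\ref{l:compact} and Proposition~\ref{p:fibres}, no homomorphism into a member of $\bd V$ separates them.

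(2) Complete cuts have maximum length by Lemma~\ref{l:marks}. Suppose that a cut is not complete, because of its factor $\pi_i$. Since $\MR(\Om AS)$ has closed image over $\bd V$, there is a homomorphism $\psi_0$ onto some $S\in\bd V$ with $\psi_0(\pi_i)\notin\MR(S)$. With $\psi$ and $T$ as in Lemma~\ref{l:compact}, we get $\psi(\pi_i)\notin\MR(T)$. By Proposition~\ref{p:fibres}, $\pi_i$ has a cut of positive length. Substituting it for $\pi_i$ gives a longer cut of $\pi$, by the argument of Lemma~\ref{l:schemes}(2).

(3) Necessity follows from Lemma~\ref{l:marks}, applied in both directions. Sufficiency follows from $\bd V\models\Sigma_{\pv V}$, applied to each pair of corresponding factors.
\end{proof}

\begin{Remark}
Suppose that $\pv V=\bd V$. Take a factorization that, in the terminology of~\cite{CE}, is multiregularly organized in $\pv V$ and has short $\pv V$-breaks. Spelling out its finite factors letter by letter gives a complete $\pv V$-cut. Thus Theorem~\ref{t:cuts}(3) contains \cite[Theorem~7.2]{CE}.
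\end{Remark}

\section{When finite products suffice}\label{s:finite}

Let $A_0=\{e,f,ef,0\}$ be the semigroup generated by two idempotents $e$ and $f$ subject to $fe=0$, and put
\[
\pv E=\op(x^\omega y^\omega)^{\omega+1}=x^\omega y^\omega\cl .
\]
The facts in the next lemma are known (see~\cite{LRS} for exclusion classes such as $\pv E$). We include their short proofs.

\begin{Lemma}\label{l:E}
A pseudovariety is contained in $\pv E$ if and only if it does not contain $A_0$. In a pro-$\pv E$ semigroup $T$, every element of $\MR(T)$ is regular.
\end{Lemma}

\begin{proof}
Clearly $A_0\notin\pv E$. Let $e$ and $f$ be idempotents of a finite semigroup with $ef\ne(ef)^{\omega+1}$, and let $I$ be the ideal of $\langle e,f\rangle$ generated by $fe$. If $ef\in I$, then multiplying by $e$ on the left and by $f$ on the right gives $ef=(ef)^k$ for some $k\ge2$, which is impossible. So $e$, $f$ and $ef$ lie outside $I$. They are distinct, because $ef$ is not idempotent. Hence $\langle e,f\rangle/I\cong A_0$.

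Now let $r=rr'r$ and $s=ss's$ in $T$, and put $e=r'r$ and $f=ss'$. Then
\[
rs=r(ef)^{\omega+1}s=rs\cdot s'(ef)^{\omega-1}r'\cdot rs .
\]
So the regular elements form a subsemigroup, which is closed by compactness.
\end{proof}

\begin{Thm}\label{t:finite}
Let $\pv V$ be a pseudovariety contained in $\pv{DS}$, or in $\pv E$, or in $\bd U$ for some locally finite pseudovariety $\pv U$. Then $\pv V$ is closed under bideterministic product if and only if it is multiregularly based.
\end{Thm}

\begin{proof}
Sufficiency is part of Theorem~\ref{t:main}. Assume that $\pv V=\bd V$. Suppose that $\pv V$ is contained in a multiregularly based pseudovariety $\pv W$ with the following property:
\begin{itemize}
\item[$(*)$] every limit-multiregular pseudoword is equal over $\pv W$ to a multiregular one.
\end{itemize}
Let $S$ be a finite semigroup satisfying all multiregular pseudoidentities of $\pv V$. Then $S\in\pv W$. By $(*)$, each member of $\Sigma_{\pv V}$ is equivalent over $\pv W$ to a multiregular pseudoidentity of $\pv V$. Hence $S\models\Sigma_{\pv V}$, and $S\in\pv V$ by Theorem~\ref{t:main}. It remains to find $\pv W$ in each case.

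The pseudovariety $\pv E$ is multiregularly based and satisfies $(*)$ by Lemma~\ref{l:E}.

If $\pv U$ is locally finite, let $\pv W$ be defined by the multiregular pseudoidentities of $\pv U$. Then $\bd U\subseteq\pv W$. The set of finite products of regular elements of $\Om AW$ projects injectively into $\Om AU$. This set is therefore finite, hence closed, which gives $(*)$.

Finally, $\pv{DS}$ is multiregularly based, so $\bd{DS}=\pv{DS}$. Every pseudoword is equal over $\pv{DS}$ to a finite product of letters and regular pseudowords (see \cite[Chapter~8]{Al} or \cite[Section~6]{CE}). Given a limit-multiregular $\pi$, choose such a product with the least number $n$ of letters. By Remark~\ref{r:absorb}, it is a $\pv{DS}$-cut of length $n$. As $\pi$ has a complete cut of length $0$, Lemma~\ref{l:marks} gives $n=0$. This proves $(*)$.
\end{proof}

The first case recovers \cite[Theorem~7.4]{CE}. In the second case the closure can be given explicitly. The formula below applies in particular to all pseudovarieties of completely regular semigroups.

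\begin{Cor}\label{c:formula}
If $A_0\notin\pv V$, then $\bd V=\pv E\cap(\pv N\malcev\pv V)$.
\end{Cor}

\begin{proof}
We have $\pv V\subseteq\pv E=\bd E$, so $\bd V\subseteq\pv E$. Under an $\MR$-injective homomorphism, the inverse image of an idempotent is a semigroup with only one regular element, and so it is nilpotent. Thus $\bd V\subseteq\pv N\malcev\pv V$ by Theorem~\ref{t:main}.

Conversely, let $S\in\pv E\cap(\pv N\malcev\pv V)$. There are $M\in\pv V$ and a subdirect product $T\subseteq S\times M$ such that inverse images of idempotents under the projection $p\colon T\to M$ are nilpotent. Note that $T\in\pv E$. By Lemma~\ref{l:E} and Theorem~\ref{t:main}, it suffices to show that $p$ is injective on regular elements.

Let $r=rr'r$ and $s=ss's$ satisfy $p(r)=p(s)$. The idempotent $r'r$ is the zero of a nilpotent semigroup containing $r's$. Hence $r'r\cdot r's=r'r$, and so $rr's=r$. Similarly, $rs'\cdot ss'=ss'$, and so $rs's=s$. Therefore $r=rr's=rr'rs's=rs's=s$.
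\end{proof}

\section{Finite products do not always suffice}\label{s:counter}

\subsection{The pseudovariety}

In this section $A=\{a,b,c\}$. Let $\xi$ be an accumulation point of the sequence
\[
(ab)^\omega(a^2b)^\omega\cdots(a^lb)^\omega\qquad(l\ge1),
\]
and put
\[
e=(cab)^\omega,\qquad f=(cba)^\omega,\qquad \pi=b^\omega\xi\,efe,\qquad \rho=b^\omega\xi\,efefe .
\]
A pair of the shape $efe$, $efefe$ is used for another purpose in \cite[Proposition~10.1]{CE}. Here it is preceded by the infinite product $\xi$, and the factors on either side of $\xi$ will prevent $\xi$ from being collapsed or repeated.

Let $\pv X$ be the class of finite aperiodic semigroups $T$ such that $T^I\models\pi=\rho$. It is defined by $x^\omega=x^{\omega+1}$ together with the pseudoidentities obtained from $\pi=\rho$ by erasing a proper subset of $A$, possibly empty. All of these are limit-multiregular. So $\pv X$ is closed under bideterministic product, by Theorem~\ref{t:main}. Every finite aperiodic monoid satisfying $\pi=\rho$ belongs to $\pv X$, and hence $\pv X$ is monoidal.

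For $n\ge1$, let $\eta_n\colon A^*\to N_n$ be the quotient homomorphism that identifies words having the same prefixes, suffixes and factors of length at most $n$. The monoid $N_n$ is finite and aperiodic. The finite factors of length at most $n$ of a pseudoword are determined by its image under $\eta_n$. Clearly,
\begin{equation}\label{eq:local}
\eta_n(uvu)=\eta_n(uvuvu)\qquad\text{if }|u|,|v|\ge n .
\end{equation}
An endomorphism of $A^*$ erases $cab$ if and only if it erases $cba$. It follows from~\eqref{eq:local} that $N_n\models efe=efefe$, so $N_n\in\pv X$.

\subsection{Staircases}

Let $K$ be the set of words that have no factor $abb$, and in which every factor of length at most $4$ beginning with $c$ is a prefix of $cabc$ or of $cbac$. A word of $K$ that begins with $c$ is a prefix of a word of $\{cab,cba\}^*$. In particular, in a word of $K$ neither $aa$ nor $bb$ occurs after a letter~$c$. For $i\ge1$, put $w_i=ba^iba^{i+1}b$.

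\begin{Defi}
A pseudoword is a \emph{staircase} if:
\begin{enumerate}
\item all its finite factors belong to $K$;
\item it has no factor $a^{i+1}ba^jb$ with $i\ge1$ and $0\le j\le i$;
\item it has every $w_i$ as a factor.
\end{enumerate}
\end{Defi}

\begin{Lemma}\label{l:staircase}
No staircase is multiregular.
\end{Lemma}

\begin{proof}
Suppose that $r_1\cdots r_k$ is a staircase, with every $r_l$ regular. The $r_l$ are not finite words. So each $w_i$ is either a factor of some $r_l$, or a product $st$ of a nonempty suffix of some $r_l$ and a nonempty prefix of $r_{l+1}$. In the latter case, $r_l$ ends with $ba^p$ and $r_{l+1}$ begins with $a^qb$, where $p+q\in\{i,i+1\}$. The numbers $p$ and $q$ depend only on $l$. So the latter case occurs for only finitely many $i$, and some $w_i$ is a factor of some $r_l$.

Since $r_l\in r_l(\Om AS)r_l$, the staircase has a factor $w_i\zeta w_i$, where $\zeta$ is a pseudoword. Approximating $\zeta$ by a word $z$, we obtain a word $w_izw_i\in K$ with no factor $a^{i+1}ba^jb$ for $0\le j\le i$. The last $w_i$ contains $aa$, so $z$ contains no~$c$. Hence $w_izw_i$ is a product of blocks $a^jb$ with $j\ge0$. A block with exponent greater than $i$ can only be followed by blocks with exponent greater than $i$. But the first $w_i$ ends with the block $a^{i+1}b$, and the second contains the block $a^ib$. This is a contradiction.
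\end{proof}

\subsection{The separating monoid}

Let $h=cabcba$, and let $L$ be the set of words of $K$ that have at most one occurrence of $h$. Every factor of a word of $L$ lies in $L$. Let $\psi\colon A^*\to S$ be the syntactic homomorphism of $L$. Membership in $L$ depends only on counting certain factors up to a threshold, so $S$ is finite and aperiodic. The pseudoword $\pi$ is a limit of words from the languages
\[
b^+(ab)^+(a^2b)^+\cdots(a^lb)^+(cab)^+(cba)^+(cab)^+,
\]
and these are contained in $L$. On the other hand, $\rho$ is a limit of words with two occurrences of $h$. Thus $\psi(\pi)\ne\psi(\rho)$ and $S\notin\pv X$.

The next lemma shows that this is essentially the only way in which $\pi=\rho$ fails in $S$. Endomorphisms of $A^*$ are extended continuously to $(\Om AS)^I$.

\begin{Lemma}\label{l:rigid}
Let $\sigma$ be an endomorphism of $A^*$ and let $x,y\in A^*$. If $\psi(x\sigma(\pi)y)\ne\psi(x\sigma(\rho)y)$, then $\sigma$ is the identity and $x\pi y$ is a staircase.
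\end{Lemma}

\begin{proof}
Put $u=\sigma(cab)$ and $v=\sigma(cba)$. These words have the same length and the same letters, and they are nonempty by the hypothesis. Choose $m\ge6$ such that $s^m=s^\omega$ for all $s\in S$. Choose also a word $z$, with factors $bb$ and $baa$, such that $\psi(\sigma(z))=\psi(\sigma(b^\omega\xi))$. By the hypothesis, there are words $x'$ and $y'$ such that exactly one of
\[
W_1=x'x\,\sigma(z)\,u^mv^mu^m\,yy',\qquad W_2=x'x\,\sigma(z)\,u^mv^mu^mv^mu^m\,yy'
\]
belongs to $L$. By~\eqref{eq:local}, both belong to $K$.

The number of occurrences of $h$ in $W_2$ exceeds that in $W_1$ by the sum of four nonnegative terms: the numbers of occurrences inside $u^m$, inside $v^m$, across the junction of $u^mv^m$, and across the junction of $v^mu^m$. It follows that $W_1\in L$ and that $h$ is a factor of $u^mv^m$ or of $v^mu^m$. In particular, $c$ occurs in $u$ and in $v$.

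Let $u'$ be a conjugate of $u$ beginning with $c$. Then $(u')^4$ is a factor of $u^m$, so it lies in $L$. From $(u')^2\in K$ we get $u'\in\{cab,cba\}^+$. If both $cab$ and $cba$ occurred as blocks of $u'$, then $h$ would occur in $(u')^2$, and hence twice in $(u')^4$. So $u$ is conjugate to a power of $cab$ or to a power of $cba$. The same holds for~$v$.

Call the words $ca$, $ab$, $bc$ \emph{positive}, and the words $cb$, $ba$, $ac$ \emph{negative}. All factors of length two of $u^m$ have the same sign, and so do those of $v^m$. The word $h$ has three positive and two negative factors of length two, and only one factor of length two crosses a junction. Hence $u^m$ and $v^m$ have opposite signs.

The image under $\sigma$ of a letter is a factor of both $u$ and $v$, so it has length at most one. Since $u$ contains all three letters, $\sigma$ permutes $A$. The word $\sigma(z)\in K$ has the factors $\sigma(aa)$ and $\sigma(bb)$, while $cc\notin K$. Hence $\sigma(c)=c$. It also has the factor $\sigma(baa)$, while $abb\notin K$. Hence $\sigma$ is the identity.

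Now $W_1\in L$ gives $x'x\pi yy'\in\overline L$, so all finite factors of $x\pi y$ lie in $K$. In particular $xbb\in K$, which forces $x\in b^*$. Therefore $x\pi y$ is a limit of words from languages $b^+(ab)^+\cdots(a^lb)^+w$, where $w\in K$ begins with $c$. Such a word $w$ has no factor $aa$, and the exponents of the blocks before it never decrease. This gives the second condition in the definition of a staircase. The third holds because every $w_i$ is a factor of $\xi$.
\end{proof}

\begin{Thm}\label{t:counterexample}
The aperiodic monoidal pseudovariety $\pv X$ is closed under bideterministic product, but it is not multiregularly based. In fact, the monoid $S\notin\pv X$ satisfies every pseudoidentity of $\pv X$ that has one side equal over $\pv X$ to a multiregular pseudoword.
\end{Thm}

\begin{proof}
Suppose that $\pv X\models\alpha=\beta$ and $\pv X\models\alpha=\alpha_0$, over an alphabet $B$, where $\alpha_0$ is multiregular. Suppose also that $S\not\models\alpha=\beta$. Choose a homomorphism $\lambda\colon B^+\to A^*$ with $\psi(\lambda(\alpha))\ne\psi(\lambda(\beta))$. Then $\gamma=\lambda(\alpha_0)$ is $1$ or multiregular.

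Fix $n\ge1$, and let $T_n$ be the image of $(\psi,\eta_n)\colon A^*\to S\times N_n$. Let $\sim$ be the congruence on $T_n$ generated by the pairs of values of $\pi$ and $\rho$ under all assignments $A\to T_n$. The quotient $T_n/{\sim}$ is an aperiodic monoid satisfying $\pi=\rho$, so it belongs to $\pv X$. Hence the images of $\lambda(\alpha)$ and $\lambda(\beta)$ in $T_n$ are $\sim$-equivalent.

These images are therefore joined by a finite chain in which any two consecutive terms are, in some order, the images of $x\sigma(\pi)y$ and $x\sigma(\rho)y$. Here $x$ and $y$ are words and $\sigma$ is an endomorphism of $A^*$, all depending on the step. Since $N_n\models\pi=\rho$, the second coordinate is constant along the chain. It equals $\eta_n(\lambda(\alpha))$, which is $\eta_n(\gamma)$ because $N_n\in\pv X$. The first coordinate changes at some step. By Lemma~\ref{l:rigid}, $\eta_n(\gamma)$ is the image of a staircase.

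Thus, for every $n$, the pseudoword $\gamma$ has the same factors of length at most $n$ as some staircase. So $\gamma$ is itself a staircase, contradicting Lemma~\ref{l:staircase}.
\end{proof}

Since $S$, $N_n$ and $T_n/{\sim}$ are monoids, the same example works for pseudovarieties of monoids.

\section{Preservation of locality}\label{s:local}

Let $g\pv V$ be the pseudovariety of semigroupoids generated by $\pv V$. Let $\ell\pv V$ be the pseudovariety of finite semigroupoids whose local semigroups (the semigroups of loops at a vertex) lie in $\pv V$. One has $g\pv V\subseteq\ell\pv V$, and $\pv V$ is \emph{local} if equality holds. The \emph{consolidation} $C_{cd}$ of a semigroupoid $C$ is the semigroup formed by the edges of $C$ and a new zero, which is the value of all undefined products.

We use the following known results.
\begin{itemize}
\item[(F1)] A pseudovariety contains the five-element Brandt semigroup $B_2$ if and only if it is not contained in $\pv{DS}$. If $B_2\in\pv W$, then $C\in g\pv W$ if and only if $C_{cd}\in\pv W$ (see~\cite{Ti,AAT,RS}).
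\item[(F2)] If $\pv W$ satisfies a pseudoidentity whose sides are coterminal pseudopaths over a finite graph, then $g\pv W$ satisfies it as a pseudoidentity over that graph (see~\cite{Ti,RS}).
\item[(F3)] One has $(\pv K\malcev\pv V)\cap(\pv D\malcev\pv V)=\pv N\malcev\pv V$ (see~\cite{PW}).
\item[(F4)] If $\pv V$ is local, monoidal and contains $\pv{Sl}$, then $\pv K\malcev\pv V$ and $\pv D\malcev\pv V$ are local~\cite{CE13}. If moreover $\pv V\subseteq\pv{DS}\cap\pv{RS}$, then $\bd V$ is local \cite[Theorem~9.4]{CE}.
\end{itemize}
Since $A_0\notin\pv{RS}$, Lemma~\ref{l:E} shows that a pseudovariety is contained in $\pv{RS}$ exactly when it does not contain $A_0$.

\begin{Thm}\label{t:local}
Let $\pv V$ be a local monoidal pseudovariety containing $\pv{Sl}$. If $A_0\notin\pv V$, then $\bd V$ is local.
\end{Thm}

\begin{proof}
If $\pv V\subseteq\pv{DS}$, this is the second assertion of (F4). Otherwise $B_2\in\pv V$. Let $C\in\ell\bd V$. By Corollary~\ref{c:formula}, (F3) and (F4), the semigroupoid $C$ lies in both $g(\pv K\malcev\pv V)$ and $g(\pv D\malcev\pv V)$. By (F1) and (F3), we get $C_{cd}\in\pv N\malcev\pv V$.

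A product of two idempotents of $C_{cd}$ is either zero or a product of two idempotents of a local semigroup of $C$. The local semigroups lie in $\pv E$, so $C_{cd}\in\pv E$. By Corollary~\ref{c:formula}, $C_{cd}\in\bd V$. Hence $C\in g\bd V$.
\end{proof}

In the opposite direction, we use a graph with two vertices, as in Knast's study of dot-depth one~\cite{Kn}.

\begin{Prop}\label{p:nonlocal}
If $A_0\in\pv V$ and $\pv V\models t^n=t^{\omega+n}$ for some $n\geq 1$, then $\bd V$ is not local.
\end{Prop}

\begin{proof}
We may assume that $n\ge2$. Consider the graph with vertices $1$ and $2$, with edges $x,\bar y$ from $1$ to $2$, and with edges $\bar x,y$ from $2$ to $1$. Let
\[
L=\bigl(x(\bar xx)^*\,y(\bar yy)^*\bigr)^n,
\]
which is a regular set of loops at $1$. Let $C$ be the finite quotient of the free semigroupoid that identifies coterminal paths $u$ and $v$ when $sus'\in L\Leftrightarrow svs'\in L$ for all possibly empty paths $s$ and $s'$.

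The loops at $1$ form a free semigroup on four generators, among them $a=x\bar x$, $b=\bar yy$ and $m=xy$. The loops at $2$ form a free semigroup on four generators, among them $c=\bar xx$, $d=y\bar y$ and $m'=yx$. We have $L=L_1=xL_2y$, where
\[
L_1=a^*m(b^*a^*m)^{n-1}b^*,\qquad L_2=(c^*d^*m')^{n-1}c^*d^* .
\]
So the local semigroups of $C$ are the syntactic semigroups of $L_1$ and $L_2$. The languages $a^+$, $b^+$, $b^*a^*\setminus\{1\}$ and $c^*d^*\setminus\{1\}$ are recognized by $A_0$, and they do not involve the letters $m$ and $m'$. By Remark~\ref{r:codes}, $L_1$ and $L_2$ are $\bd V$-recognizable. Hence $C\in\ell\bd V$.

The loop $w=x(\bar xx)^\omega\cdot y(\bar yy)^\omega$ is a multiregular pseudoword. By Theorem~\ref{t:main}, $\bd V\models w^n=w^{\omega+n}$. Now $w^n\in\overline L$. However, $w^{\omega+n}\notin\overline L$, because each word of $L$ has exactly $n$ occurrences of $xy$. So $C$ fails this pseudoidentity, and $C\notin g\bd V$ by (F2).
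\end{proof}

\begin{Example}
The pseudovariety $\pv V=\op t^2=t^3\cl$ is monoidal and contains $\pv{Sl}$ and $A_0$. It is local: in a consolidation, an edge that is not a loop has square zero, so $C\in\ell\pv V$ implies $C_{cd}\in\pv V$. By Proposition~\ref{p:nonlocal}, $\bd V$ is not local.
\end{Example}

Theorem~\ref{t:local} and Proposition~\ref{p:nonlocal} together give an exact criterion for pseudovarieties of bounded index.

\begin{Cor}
Let $\pv V$ be a local monoidal pseudovariety that contains $\pv{Sl}$ and satisfies $t^n=t^{\omega+n}$ for some $n\geq 1$. Then $\bd V$ is local if and only if $A_0\notin\pv V$.\qed
\end{Cor}

The pseudovariety in the last example is not contained in $\pv{DS}$. We do not know whether $\bd V$ is local for every local monoidal $\pv V$ in the interval $[\pv{Sl},\pv{DS}]$.

\end{document}
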